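# Martingale representation for level-crossing filtrations: arbitrary level sets and the sharp volatility threshold 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sezer proved that when a one-dimensional diffusion is observed only through its position relative to finitely many levels, every martingale of the observer is a compensated sum of jumps at the ends of excursions. We remove, in turn, the finiteness of the set of levels and the Markov property. For a diffusion and an arbitrary closed set of levels we describe all martingales. For an arbitrary Itô process whose volatility has modulus of continuity $\omega$, Sezer's representation holds provided $\int_0^1\omega(t)^2t^{-3/2}\,dt<\infty$. This covers stochastic volatility and multidimensional diffusions. The integral test is sharp, and in particular the critical Hölder exponent is $1/4$.

## 1. Introduction

Let $X$ be a continuous process with values in an interval $I$, adapted to a filtration $\mathbb G$ satisfying the usual conditions. Let $\Gamma\subset I$ be relatively closed. Its points are the *levels*, and the components of $I\setminus\Gamma$ are the *gaps*. Put $R(x)=x$ on $\Gamma$, and on each gap let $R$ be constant, equal to some point of that gap. The observation is $Y=R(X)$, and $\mathbb F$ is the usual augmentation of its natural filtration. Equivalently, $\mathbb F$ is generated by the processes $\operatorname{sgn}(X-a)$, $a\in\Gamma$, where $\operatorname{sgn}0=0$. Define

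$$S_t=\inf\{u\ge t:X_u\in\Gamma\},\qquad D=\{S_r:r\in\mathbb Q_+,\ r<S_r<\infty\},\qquad \mu=\sum_{t\in D}\varepsilon_{(t,X_t)}.$$

Thus $D$ is the set of ends of excursions away from $\Gamma$. Let $\nu$ be the $\mathbb F$-compensator of $\mu$. In the notation of [11], we study the following property.

> **(R)** Every $\mathbb F$-local martingale has the form $M=M_0+U*(\mu-\nu)$ for a predictable function $U\in G_{\rm loc}(\mu)$.

### Previous results

For one level and Brownian motion, $\mathbb F$ is the filtration of Azéma's martingale [1, 4], whose representation property was proved by Émery [7]. Filtrations of regenerative sets were treated by Jacod and Mémin [10] and by Azéma and Hamza [2]. Rainer [15] studied a diffusion with one level. Hu [8] treated the filtration of the negative part of Brownian motion, which is the case $\Gamma=(-\infty,0]$.

The strongest result I know for several levels is Sezer's [17, Theorem 8]. It states that (R) holds when $\Gamma$ is finite and $X$ is a one-dimensional diffusion started in $\Gamma$, with generator $\frac12a\partial^2+b\partial$, where $a>0$ is continuous and $b$ is locally integrable. Her measures $\mu_i$ are the restrictions of $\mu$ to the individual levels. They also carry the excursion length as a mark, but this mark is predictable and does not change the class of integrals.

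The model is applied to credit risk in [12]. Later work on filtration shrinkage, such as [13, 14], concerns projections of local martingales and deflators. I know of no version of Sezer's theorem for general level sets, for non-Markov processes, or in higher dimension.

### New results

**Theorem A (arbitrary level sets).** *Let $X$ be a regular diffusion on $I$ without killing, with scale function $s$ and any initial law. Suppose each endpoint of $I$ is inaccessible or absorbing. Let $\Gamma\subset I$ be any relatively closed set. Then*

$$N_t=\int_0^t\mathbf 1_\Gamma(X_u)\,d\,s(X_u)$$

*is a continuous $\mathbb F$-local martingale. Every $\mathbb F$-local martingale jumps only on $D$ and has the form*

$$M=M_0+\int K\,dN+U*(\mu-\nu),$$

*with $K$ and $U$ predictable for $\mathbb F$. If $X_0$ lies in the interior of $I$ with positive probability, then (R) holds if and only if $s(\Gamma)$ has Lebesgue measure zero.*

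This contains Sezer's theorem. For Brownian motion, for example, (R) holds for the middle-thirds Cantor set and fails for a Cantor set of positive measure.

Our main result drops the Markov property. A *modulus* is a continuous nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. A process $\sigma$ *has modulus $\omega$* if, almost surely,

$$[\sigma]_T:=\sup_{0\le s<t\le T}\frac{|\sigma_t-\sigma_s|}{\omega(t-s)}<\infty\qquad\text{for all }T>0.$$

The relevant condition is

$$\int_0^1\frac{\omega(t)^2}{t^{3/2}}\,dt<\infty.\tag{1}$$

**Theorem B (no Markov property).** *Let $\Gamma\subset\mathbb R$ be finite, and let*

$$X_t=X_0+\int_0^tb_u\,du+\int_0^t\sigma_u\,dW_u,$$

*where $W$ is a Brownian motion in an arbitrary filtration $\mathbb G$. Assume that $b$ is progressive, with $\int_0^Tb_u^2du<\infty$ a.s. for all $T$. Assume that $\sigma\ge0$ is adapted, has a modulus $\omega$ satisfying (1), and is strictly positive whenever $X\in\Gamma$. Then:*

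*(a) There is a Brownian motion $B$, with a suitable initial law, such that for every $T$ the law of $(R(X_t))_{t\le T}$ is absolutely continuous with respect to that of $(R(B_t))_{t\le T}$.*

*(b) Property (R) holds, and all $\mathbb F$-local martingales jump only on $D$.*

The law of $X$ itself is usually singular with respect to Wiener measure, so (a) cannot be obtained by applying Girsanov's theorem to $X$.

Call $\omega$ *regular* if there are $0<\alpha\le\alpha'<1$ such that, near $0$, the function $t^{-\alpha}\omega(t)$ is nondecreasing and $t^{-\alpha'}\omega(t)$ is nonincreasing.

**Theorem C (sharpness).** *Let $\omega$ be a regular modulus for which (1) fails. There is a martingale $X=\int\sigma\,dW$, where $\frac12\le\sigma^2\le\frac32$ and $\sigma$ has modulus $\omega$, such that the filtration of $\operatorname{sgn}X$ carries a nonconstant continuous martingale. In particular, (R) fails for $\Gamma=\{0\}$.*

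For regular moduli, therefore, (1) is necessary and sufficient for (R) to hold for all the processes considered in Theorem B. For $\omega(t)=t^H$ the condition is $H>1/4$, and $H=1/4$ is not enough. For $\omega(t)=t^{1/4}|\log t|^{-p}$ near $0$, the condition is $p>1/2$.

**Corollary (any dimension).** *Let $\xi$ be a nonexplosive solution in $\mathbb R^d$ of $d\xi=b(\xi)dt+\Sigma(\xi)dW$, with $b$ locally bounded and $\Sigma$ locally $\alpha$-Hölder for some $\alpha\in(\frac12,1]$. Let $\varphi\in C^2(\mathbb R^d)$, let $\Gamma$ be finite, and suppose that $\Sigma^{\top}\nabla\varphi\ne0$ on $\varphi^{-1}(\Gamma)$. Then the conclusions of Theorem B hold for $X=\varphi(\xi)$.*

Indeed, $X$ has locally bounded drift and volatility $|\Sigma^\top\nabla\varphi|(\xi_t)$, which is Hölder in time of every order below $\alpha/2$. The corollary covers an observer who sees only whether an elliptic diffusion lies in a given bounded $C^2$ domain. This observer does not see where the boundary is crossed, so the regeneration used in [17] is not available.

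**Methods.** The proof of Theorem A compares conditional expectations at the times $S_t$, in the spirit of [1, 3]. For Theorem B we construct a Brownian motion with square-integrable drift that crosses the levels at exactly the same times as $X$. This is related to coupling by change of measure, as in [18]. For Theorem C we encode a continuous martingale in lacunary oscillations of the volatility and decode it from the zero set.

## 2. Preliminaries

All our processes will satisfy the following condition.

> **(O)** For each $a\in\Gamma$, almost surely, every neighbourhood of every time $t$ with $X_t=a$ contains rationals $r,r'$ with $X_r\le a\le X_{r'}$.

Brownian motion satisfies (O), because a fixed number is a.s. not the value of a local extremum.

**Lemma 1.** *Under (O), the filtration $\mathbb F$ is the usual augmentation of the filtration generated by $(Y_r)_{r\in\mathbb Q_+}$, and $Y$ is $\mathbb F$-optional.*

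*Proof.* Work in the augmented filtration generated by the values at rational times. By (O) and continuity, $Z_a=\{t:X_t=a\}$ is exactly the set of times having the property in (O). Hence the càdlàg process $g^a_t=\sup(Z_a\cap[0,t])$, with $\sup\emptyset=-1$, is adapted. So $Z_a=\{t:g_t^a=t\}$ is optional.

Off $Z_a$, the process $\operatorname{sgn}(X-a)$ is its own left limit along rationals (its right limit at $t=0$). It is therefore optional. Finally, $R(x)$ is a Borel function of countably many signs $\operatorname{sgn}(x-a)$: take $a$ in a countable dense subset of $\Gamma$ containing all gap endpoints that lie in $\Gamma$. ∎

Thus each $S_t$ is an $\mathbb F$-stopping time. The predictable intervals $]\!]r,S_r]\!]$, $r\in\mathbb Q_+$, cover $D$, and each contains at most one point of $D$. So $\mu$ is an integer-valued random measure in the sense of [11].

The next lemma is the single-jump argument of Chou and Meyer [5].

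**Lemma 2.** *Assume (O). A uniformly integrable $\mathbb F$-martingale $M$ with no jumps on $D$ is a.s. constant on $[t,S_t]$, for each $t$.*

*Proof.* Write $S=S_t$ and let $u\ge t$. On $\{S>u+1/k\}$, the process $Y$ is constant on $[t,u+1/k]$. Letting $k\to\infty$ shows that $\mathcal F_u$ and $\mathcal F_t$ have the same trace on $\{S>u\}$. Using a regular conditional law of $(S,M_S)$, set

$$\pi_u=P(S>u\mid\mathcal F_t),\qquad j_u=E[M_S\mathbf 1_{S>u}\mid\mathcal F_t].$$

Both are càdlàg and of finite variation. On the interval $\{u:\pi_u>0\}$, which a.s. contains $[t,S)$, put $m_u=j_u/\pi_u$. The equality of traces gives $M_u=m_u$ for $t\le u<S$.

By hypothesis, $M_S=m_{S-}$ on $\{t<S<\infty\}$. Therefore $dj=m_-\,d\pi$ on $\{\pi>0\}$. The product rule gives $dj=m_-\,d\pi+\pi\,dm$, so $m$ is constant. Thus $M$ is constant on $[t,S)$, and hence on $[t,S]$. ∎

The same equality of traces gives the usual hazard formula. On $]\!]t,S_t]\!]$,

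$$\nu(du\times\Gamma)=-\,d\pi_u/\pi_{u-}.\tag{2}$$

**Lemma 3.** *Assume (O), and suppose that for every $t$,*

$$\mathcal F_{S_t}=\mathcal F_{S_t-}\vee\sigma(X_{S_t}\mathbf 1_{S_t<\infty}).\tag{3}$$

*Then every $\mathbb F$-local martingale can be written $M=M_0+U*(\mu-\nu)+M'$, where $M'$ is a local martingale with $M'_0=0$ and no jumps on $D$.*

*Proof.* Jacod's decomposition [11, Theorem III.4.20] gives a decomposition of this form in which $\Delta M'$ has conditional expectation zero, under the measure $P(d\omega)\mu(\omega;dt,dx)$, given the $\sigma$-field of predictable functions. After stopping, we may assume $E\sup|M'|<\infty$. Let $S=S_r$ with $r$ rational. For bounded predictable $K$ and bounded Borel $g$,

$$E[\Delta M'_S\,K_S\,g(X_S);\ r<S<\infty]=0.$$

By (3), the variables $K_Sg(X_S)$ generate $\mathcal F_S$ on $\{r<S<\infty\}$. Hence $\Delta M'_S=0$ there. ∎

## 3. Proof of Theorem A

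Replacing $X$ by $s(X)$, assume that $X$ is on natural scale. It is then a continuous local martingale. Take $\mathbb G$ to be its augmented natural filtration. We use four classical facts about regular diffusions. See [9, 16] for the first three and [6] for the last.

1. $X$ is a Brownian motion run with a continuous clock that is strictly increasing until absorption. In particular, (O) holds.
2. The exit time from an open interval, starting inside it, has no atom in $(0,\infty)$.
3. The local time at an interior point $a$, at time $t$, is the limit as $\varepsilon\to0$ of deterministic multiples of the number of excursions from $a$ longer than $\varepsilon$ that are completed by time $t$.
4. Every $\mathbb G$-local martingale null at $0$ is a stochastic integral with respect to $X$. (A random starting point is handled by conditioning on $X_0$.)

**Step 1. Conditional expectations at $S_t$.** Let $S=S_t$, and let $\mathcal H\subset\mathcal F_S$ be the right side of (3). Take $\xi=\prod_{i=1}^nf_i(Y_{t_i})$, with $t_1<\dots<t_n$ and bounded Borel $f_i$. Put $t_0=-1$ and $t_{n+1}=\infty$. On $\{t_k<S\le t_{k+1}\}$, the strong Markov property gives

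$$E[\xi\mid\mathcal G_S]=h_k(S,X_S)\prod_{i\le k}f_i(Y_{t_i}),\qquad h_k(u,x)=E_x\prod_{i>k}f_i(Y_{t_i-u}),$$

where $h_n=1$. So $E[\xi\mid\mathcal G_S]$ is $\mathcal H$-measurable. By the monotone class theorem this holds for every $\xi\in L^1(\mathcal F_\infty)$. Taking $\xi$ to be $\mathcal F_S$-measurable proves (3). We also obtain

$$E[\xi\mid\mathcal G_{S_t}]=E[\xi\mid\mathcal F_{S_t}],\qquad\xi\in L^1(\mathcal F_\infty).\tag{4}$$

**Step 2. $N$ is $\mathbb F$-adapted.** Enumerate the gaps, and let $\Gamma_n$ be $I$ with the first $n$ gaps removed. Fix $x_0\in I$, and put

$$\phi_n(x)=\int_{x_0}^x\mathbf 1_{\Gamma_n}(y)\,dy,\qquad \phi(x)=\int_{x_0}^x\mathbf 1_\Gamma(y)\,dy.$$

The Itô–Tanaka formula gives

$$\phi_n(X_t)-\phi_n(X_0)=\int_0^t\mathbf 1_{\Gamma_n}(X)\,dX+\Lambda^n_t,$$

where $\Lambda^n$ is a finite linear combination of local times at points of $\Gamma$ interior to $I$. By fact 3, $\Lambda^n$ is $\mathbb F$-adapted.

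As $n\to\infty$, we have $\phi_n\to\phi$, and the stochastic integral tends to $N_t$ in probability. Since $\phi$ is constant on each gap, $\phi(X)=\phi(Y)$. Hence

$$N_t=\phi(Y_t)-\phi(Y_0)-\lim_n\Lambda_t^n$$

is $\mathcal F_t$-measurable. A continuous $\mathbb G$-local martingale that is adapted to $\mathbb F$ is an $\mathbb F$-local martingale, so $N$ is one.

**Step 3. Representation.** Let $M'$ be the remainder in Lemma 3, stopped so as to be uniformly integrable. By (4) and Lemma 2,

$$E[M'_\infty\mid\mathcal G_t]=E\big[E[M'_\infty\mid\mathcal G_{S_t}]\,\big|\,\mathcal G_t\big]=E[M'_{S_t}\mid\mathcal G_t]=M'_t.$$

Thus $M'$ is a $\mathbb G$-martingale. By fact 4, $M'=\int K'\,dX$ with $K'$ predictable for $\mathbb G$.

The martingale $M'$ is constant on the intervals $[r,S_r]$, $r\in\mathbb Q_+$, which cover $\{t:X_t\notin\Gamma\}$. Consequently $\int K'^2\mathbf 1_{X\notin\Gamma}\,d\langle X\rangle=0$, and $M'=\int K'\,dN$.

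Both $M'$ and $N$ are continuous $\mathbb F$-local martingales, so $d\langle M',N\rangle=K\,d\langle N\rangle$ for an $\mathbb F$-predictable $K$. Then $K=K'$ almost everywhere for $d\langle N\rangle$, and $M'=\int K\,dN$.

**Step 4. The remaining assertions.** By fact 2 and the Markov property, the conditional law of $S_r$ given $\mathcal F_r$ has no atom in $(r,\infty)$. By (2), $\nu$ has no atoms in time. Hence $U*(\mu-\nu)$ jumps only on $D$.

Integrals against $\mu-\nu$ are purely discontinuous, so (R) holds exactly when $N=0$. Now $\langle N\rangle_\infty=\int_\Gamma L^x_\infty\,dx$, where $L^x$ is the local time of $X$. If $X_0$ is interior with positive probability, regularity gives $EL^x_\infty>0$ for every interior $x$. Therefore $N=0$ exactly when $\Gamma$ is Lebesgue-null. ∎

## 4. Proof of Theorem B

We may assume $\Gamma\neq\emptyset$. Write $d(x)=\operatorname{dist}(x,\Gamma)$, put $[\sigma]_0=0$, and define

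$$\tau_n=n\wedge\inf\Big\{t:\ [\sigma]_t>n,\ \text{ or }\ \sigma_t>n,\ \text{ or }\int_0^tb_u^2du>n,\ \text{ or }\ \sigma_t+d(X_t)<\tfrac2n\Big\}.$$

Since $\sigma+d(X)$ is continuous and strictly positive, $\tau_n\to\infty$ a.s. The theorem rests on the following coupling.

**Proposition 4.** *For each $n$ there are a $\mathcal G_0$-measurable variable $V_0$ and a progressive process $\beta$, with $E\int_0^\infty\beta_t^2dt<\infty$, such that*

$$V_t=V_0+W_t+\int_0^t\beta_u\,du$$

*satisfies $R(V_t)=R(X_t)$ for all $t\le\tau_n$, almost surely.*

*Proof.* Fix $n$ and write $\tau=\tau_n$. All stochastic differentials below are taken on $(0,\tau]$. We build approximations indexed by $\varepsilon\in(0,1]$. Constants $C$ are deterministic and do not depend on $\varepsilon$.

**Step 1. Notation.** Choose $\eta\in(0,1/n]$ such that $2n\eta$ is less than the distance between any two levels. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[-\eta/2,\eta/2]$ and supported in $(-\eta,\eta)$. Put

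$$h(x)=\sum_{a\in\Gamma}\chi(x-a)(x-a),\qquad p(x)=\frac{\eta^2}4+\sum_{a\in\Gamma}\chi(x-a)\Big((x-a)^2-\frac{\eta^2}4\Big),$$

and $q=\sqrt{p+\varepsilon^2}$. Then $p=d^2$ on $\{d\le\eta/2\}$, and $\eta^2/4\le p\le d^2\wedge1$ elsewhere. Consequently

$$\varepsilon\le q\le d+\varepsilon,\qquad |h|+|p'|\le Cq,\qquad q+|q'|+|p''|\le C,\qquad |q''|\le C/q.\tag{5}$$

Let $\kappa=1/(2n)$, and define the compact interval

$$J(x)=\{x+(\theta-1)h(x)+y:\ 1/n\le\theta\le n,\ |y|\le\kappa\,d(x)\}.$$

We claim that

$$R=R(x)\quad\text{on }J(x).\tag{6}$$

This is clear if $d(x)\ge\eta$, since then $h(x)=0$. If $|x-a|<\eta$ for some $a\in\Gamma$, every point of $J(x)$ equals $a+c(x-a)$ with $\frac1{2n}\le c\le2n$. So (6) follows from the choice of $\eta$.

We will also need the estimate

$$E\int_0^\tau\frac{\omega(Q_t^2)^2}{Q_t^2}\,dt\le C,\qquad\text{where }Q_t=q(X_t).\tag{7}$$

The times with $d(X_t)>\eta/2$ contribute at most $C$. At the other times $\sigma_t\ge1/n$, so $dt\le n^2\,d\langle X\rangle_t$. Tanaka's formula and the definition of $\tau$ give $\sup_xEL^x_\tau\le C$ for the local times of $X$. By the occupation formula, these times contribute at most

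$$C\int_0^1\frac{\omega(y^2+\varepsilon^2)^2}{y^2+\varepsilon^2}\,dy\le 2C\int_0^1\frac{\omega((y+\varepsilon)^2)^2}{(y+\varepsilon)^2}\,dy\le C\int_0^4\frac{\omega(t)^2}{t^{3/2}}\,dt.$$

This proves (7). It is the only place where (1) is used.

**Step 2. Dividing by a smoothed volatility.** For $t\in\mathbb R$, set

$$\rho_t=1\big/\big((\sigma_{t^+\wedge\tau}\vee n^{-1})\wedge n\big).$$

Then $1/n\le\rho\le n$ and $|\rho_t-\rho_s|\le n^3\omega(|t-s|)$. Let $k$ be a smooth probability density with compact support in $(0,1)$. For $u>0$ define

$$f(t,u)=\frac1u\int\rho_s\,k\Big(\frac{t-s}u\Big)\,ds.$$

This random function is adapted, smooth in $(t,u)$, and takes values in $[1/n,n]$. Derivatives of the kernel in $t$ or $u$ integrate to zero in $s$. In the formulas for the derivatives of $f$ we may therefore replace $\rho_s$ by $\rho_s-\rho_t$. This gives

$$|f-\rho_t|+u|\partial_tf|+u|\partial_uf|+u^2|\partial_u^2f|\le C\omega(u).\tag{8}$$

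Put $F(t,x)=x+h(x)\big(f(t,q(x)^2)-1\big)$. Its derivatives are

$$\partial_tF=h\,\partial_tf,\qquad \partial_xF=1+h'(f-1)+hp'\partial_uf,$$

$$\partial_x^2F=h''(f-1)+(2h'p'+hp'')\,\partial_uf+hp'^2\,\partial_u^2f.$$

When $d(X_t)\le\eta/2$, we have $h'(X_t)=1$, $h''(X_t)=0$ and $\sigma_t\rho_t=1$. When $d(X_t)>\eta/2$, both $\omega(Q_t^2)$ and $\omega(Q_t^2)/Q_t$ are bounded below by a positive constant. Itô's formula, together with (5) and (8), therefore gives

$$dF(t,X_t)=(1-e_t)\,dW_t+\gamma_t\,dt,\qquad |e|\le C\omega(Q^2),\qquad|\gamma|\le C\Big(\frac{\omega(Q^2)}Q+|b|\Big).$$

In particular $e$ is bounded, and (7) yields

$$E\int_0^\tau\Big(\frac{e_t^2}{Q_t^2}+\gamma_t^2\Big)dt\le C.\tag{9}$$

**Step 3. Correcting the volatility.** We construct a process $Z$ with martingale part $\int e\,dW$ and with $|Z|\le\kappa Q$. By (5),

$$dQ=m\,dW+l\,dt,\qquad |m|\le C,\qquad |l|\le C(Q^{-1}+|b|).$$

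Let $\Psi(z)=-\log(1-z^2)$ on $(-1,1)$, and note that $|z|\le|\Psi'(z)|$. There is a constant $C_1$ such that

$$\tfrac12\Psi''(z)\,(e/\kappa-zm)^2\le C_1\big(e^2+\Psi'(z)^2\big),\qquad|z|<1.\tag{10}$$

For $|z|\le\frac12$, this holds because $\Psi''$ and $m$ are bounded. For $|z|>\frac12$, it holds because $e$ and $m$ are bounded and $\Psi''\le C\Psi'^2$.

Consider the equation

$$dz=\frac{e/\kappa-zm}{Q}\,dW-(C_1+1)\frac{\Psi'(z)}{Q^2}\,dt,\qquad z_0=0.$$

Since $Q\ge\varepsilon$, its coefficients are locally Lipschitz in $z\in(-1,1)$, with deterministic constants. So it has a solution up to each time $\tau\wedge T_j$, where $T_j=\inf\{t:|z_t|\ge1-1/j\}$. Itô's formula, (10) and (9) give

$$E\Psi(z_{\tau\wedge T_j})+E\int_0^{\tau\wedge T_j}\frac{\Psi'(z)^2}{Q^2}\,dt\le C_1E\int_0^\tau\frac{e^2}{Q^2}\,dt\le C.$$

Hence $P(T_j\le\tau)\to0$. The solution therefore stays in $(-1,1)$ on all of $[0,\tau]$, and

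$$E\int_0^\tau\frac{\Psi'(z)^2}{Q^2}\,dt\le C.\tag{11}$$

Set $Z=\kappa Qz$. The product rule gives $dZ=e\,dW+\tilde\gamma\,dt$, where

$$\tilde\gamma=\kappa\Big(zl-(C_1+1)\frac{\Psi'(z)}Q+\frac{m(e/\kappa-zm)}Q\Big).$$

Thus $|\tilde\gamma|\le C\big((|\Psi'(z)|+|e|)/Q+|b|\big)$. By (9) and (11), $E\int_0^\tau\tilde\gamma^2dt\le C$.

**Step 4. Passing to the limit.** Let $V^\varepsilon_t=F(t,X_t)+Z_t$ and $\beta^\varepsilon=(\gamma+\tilde\gamma)\mathbf 1_{(0,\tau]}$. For $t\le\tau$,

$$V^\varepsilon_t=V_0+W_t+\int_0^t\beta^\varepsilon_u\,du,\qquad\operatorname{dist}\big(V_t^\varepsilon,J(X_t)\big)\le\kappa\varepsilon.$$

The distance bound follows from $|Z|\le\kappa(d(X)+\varepsilon)$. The initial value $V_0=X_0+h(X_0)(\rho_0-1)$ does not depend on $\varepsilon$.

The family $(\beta^\varepsilon)$ is bounded in the Hilbert space of progressive elements of $L^2(P\otimes dt)$. By weak compactness and Mazur's lemma, there are convex combinations $\beta^{(j)}$ of $\{\beta^\varepsilon:\varepsilon\le1/j\}$ that converge in norm to some $\beta$. Since $J(X_t)$ is convex, the corresponding combinations of the $V^\varepsilon_t$ lie within $\kappa/j$ of $J(X_t)$. They converge to $V$ uniformly on $[0,\tau]$ in probability. Hence $V_t\in J(X_t)$ for all $t\le\tau$, and (6) completes the proof. ∎

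**Proof of Theorem B(a).** Let $V^{(n)}$ be the process of Proposition 4. Its law is absolutely continuous with respect to that of Brownian motion with the same initial law. To see this, apply Girsanov's theorem to the drift cut off when $\int\beta^2$ reaches $j$, and let $j\to\infty$.

Let $B$ be a Brownian motion with initial law $\sum_{n\ge1}2^{-n}\operatorname{Law}(V_0^{(n)})$. If a set $A$ is null for the law of $(R(B_t))_{t\le T}$, then

$$P\big((Y_t)_{t\le T}\in A,\ \tau_n\ge T\big)\le P\big((R(V^{(n)}_t))_{t\le T}\in A\big)=0.$$

Letting $n\to\infty$ proves (a). The coupling also shows that $X$ satisfies (O). ∎

**Proof of Theorem B(b).** It suffices to work on each finite interval $[0,T]$. By Lemma 1 and its proof, the assertion there depends only on the law of $(Y_r)_{r\in\mathbb Q\cap[0,T+1]}$. By (a), we may therefore assume that $X=B$ and $P=\zeta\cdot P^0$, where $B$ is a Brownian motion under $P^0$ and the density $\zeta$ is $\mathcal F_\infty$-measurable.

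Identity (3) holds under $P^0$ by Section 3. It then holds under $P$, since the filtration changes only by $P$-null sets. Let $M'$ be the remainder in Lemma 3 under $P$, stopped so as to be uniformly integrable. Bayes' formula gives

$$M'_t=\frac{E^0[\zeta M'_\infty\mid\mathcal F_t]}{E^0[\zeta\mid\mathcal F_t]},$$

and the denominator is $P$-a.s. bounded away from zero.

By Theorem A, the numerator and denominator are purely discontinuous $P^0$-martingales that jump only on $D$. Quadratic variation is unchanged by an absolutely continuous change of measure. Itô's formula therefore shows that $[M']$ has no continuous part and that $M'$ jumps only on $D$. But $M'$ has no jumps on $D$. Hence $[M']=0$ and $M'=0$, which proves (R).

The same use of Bayes' formula shows that every $P$-local martingale jumps only on $D$. ∎

## 5. Proof of Theorem C

Let $B$ and $\Theta$ be independent Brownian motions started at $0$, and let $L$ be the local time of $B$ at $0$. We construct a clock $A$ such that $\Theta(L_{A_t})$ can be recovered from the signs of $X_t=B_{A_t}$.

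We use three classical facts [4; 16, Chapter XII].

- The expected number of excursions of $B$ longer than $\delta$ that start before time $u$ is $\sqrt{2/(\pi\delta)}\,EL_u$.
- Almost surely, for all $u$, the number of these excursions multiplied by $\sqrt{\pi\delta/2}$ tends to $L_u$ as $\delta\to0$.
- In the filtration of $\operatorname{sgn}B$, an excursion of current age $x$ ends with intensity $1/(2x)$.

### 5.1. Scales

Put $\delta_k=n^{-k}$ and $a_k=c\,\omega(\delta_k)$ for $k\ge1$, where $n\ge2$ is large. Regularity gives

$$a_j\le n^{-\alpha(j-k)}a_k\quad(j>k),\qquad a_j\frac{\delta_k}{\delta_j}\le n^{-(1-\alpha')(k-j)}a_k\quad(j<k).$$

We can therefore choose first $n$ and then $c>0$ so that

$$2\sum_{j>k}a_j+4\pi\sum_{j<k}a_j\frac{\delta_k}{\delta_j}\le\frac{a_k}{100}\quad\text{for all }k,\qquad\sum_ka_k\le\frac12.\tag{12}$$

Since (1) fails and $\omega$ is nondecreasing, $\sum_ka_k^2\delta_k^{-1/2}=\infty$. Partition the positive integers into sets $\mathcal I(\ell,r)$, indexed by $(\ell,r)\in\mathbb Q_{>0}\times\mathbb Q$, such that this series diverges over each set. Put

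$$T_\ell=\inf\{u:L_u\ge\ell\},\qquad\theta_{\ell,r}=2\cdot\mathbf 1_{\Theta(\ell)>r}-1.$$

The scales in $\mathcal I(\ell,r)$ will carry the bit $\theta_{\ell,r}$ once local time $\ell$ has been reached.

### 5.2. The process

Start with $v^0\equiv1$, and write $A^k_t=\int_0^tv^k_u\,du$. Proceed recursively in $k$. If $k\in\mathcal I(\ell,r)$, let $s_k$ be the first multiple $s$ of $\delta_k$ with $A^{k-1}_s\ge T_\ell+\delta_k$, and set

$$v^k_t=v^{k-1}_t+\theta_{\ell,r}\,a_k\sin(2\pi t/\delta_k)\,\mathbf 1_{t\ge s_k}.$$

Let $v=\lim_kv^k$ and $A_t=\int_0^tv_u\,du$. All the $v^k$, and $v$, take values in $[\frac12,\frac32]$. Since $|A-A^{k-1}|\le\sum_{j\ge k}a_j\delta_j/\pi\le\delta_k$, we have

$$T_\ell\le A_{s_k}\le T_\ell+4\delta_k\qquad\text{for }k\in\mathcal I(\ell,r).\tag{13}$$

The $j$th term of $v$ is bounded by $a_j$ and is Lipschitz with constant $2\pi a_j/\delta_j$. So (12) implies:

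> **(14)** On any interval of length at most $2\delta_k$, the sum of all terms of $v$ other than the $k$th oscillates by at most $a_k/100$.

If $\delta_{k+1}<|t-s|\le\delta_k$, it follows that $|v_t-v_s|\le3a_k\le3cn\,\omega(|t-s|)$. Thus $\sigma=\sqrt v$ has modulus $\omega$.

We next check that the construction does not anticipate. Fix $u$ and let $t^*=A^{-1}(u)$. Repeat the recursion, omitting every term whose $T_\ell$ exceeds $u$. The result depends only on $(L_s,\Theta(L_s))_{s\le u}$. By induction on $k$, the two recursions agree on $[0,t^*]$. Indeed, an omitted term has $s_k>t^*$ by (13), while for a retained term the two starting times either coincide or both exceed $t^*$. Hence $A^{-1}(u)$ is a function of $(L_s,\Theta(L_s))_{s\le u}$.

Consequently each $A_t$ is a bounded stopping time for the usual augmentations of both

$$\mathcal B_u=\sigma(B_s,\Theta(L_s):s\le u)\qquad\text{and}\qquad\mathcal K_u=\sigma(\Theta)\vee\sigma(\operatorname{sgn}B_s:s\le u).$$

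The process $v$, being the left derivative of $A$, is adapted to both time-changed filtrations.

By independence, $B$ is a $(\mathcal B_u)$-Brownian motion and $\Theta(L)$ is a continuous $(\mathcal B_u)$-martingale. Define

$$\mathcal G_t=\mathcal B_{A_t},\qquad X_t=B_{A_t},\qquad\hat L_t=L_{A_t},\qquad M_t=\Theta(\hat L_t).$$

Then $X$ is a continuous $\mathbb G$-martingale with bracket $A$, so $X=\int\sigma\,dW$ for a $\mathbb G$-Brownian motion $W$. It satisfies (O). The process $M$ is a nonconstant continuous $\mathbb G$-martingale. It remains to prove that $M$ is adapted to the filtration $\mathbb F\subset\mathbb G$ of $\operatorname{sgn}X$.

### 5.3. A statistic that reads one bit

Let $g_t=\sup\{s<t:X_s=0\}$. When $g_t<t$, let $\bar v_t$ be the mean of $v$ over $[g_t,t]$. Adding the independent process $\Theta$ to the sign filtration of $B$ does not change the intensity of excursion ends. After the time change, the point process $D$ therefore has $(\mathcal K_{A_t})$-intensity

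$$\lambda_t=\frac{v_t}{2(A_t-A_{g_t})}=\frac{v_t}{\bar v_t}\cdot\frac1{2(t-g_t)}.$$

Fix $(\ell,r)$ and rationals $0<t_1<t_2$. Define the disjoint $\mathbb F$-predictable sets

$$E_k=\Big\{t\in(t_1,t_2]:\ g_t\ge t_1,\quad\delta_k<t-g_t\le2\delta_k,\quad\sin(2\pi t/\delta_k)\ge\tfrac12\Big\}$$

and the $\mathcal F_{t_2}$-measurable variables

$$\#_k=\operatorname{card}(D\cap E_k),\qquad\Lambda_k=\int_{E_k}\frac{dt}{2(t-g_t)}.$$

Only excursions longer than $\delta_k$ contribute to $\Lambda_k$, and each contributes at most $1/2$. An excursion contained in $[t_1,t_2]$ and longer than $2\delta_k$ contributes at least $1/12$, because the sine is at least $1/2$ on a third of each period. The time change multiplies lengths by a factor in $[\frac12,\frac32]$. The two counting facts above now give

$$E\Lambda_k\le C\delta_k^{-1/2},\qquad\liminf_k\delta_k^{1/2}\Lambda_k>0\quad\text{a.s. on }\Omega_{t_1,t_2}:=\{\hat L_{t_1}<\hat L_{t_2}\}.\tag{15}$$

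Up to a null set, $\Omega_{t_1,t_2}$ is the event that $X$ has a zero in $(t_1,t_2)$. It thus belongs to $\mathcal F_{t_2}$.

Write $\sum^m$ for the sum over $k\in\mathcal I(\ell,r)$ with $k\le m$. Put $w_m=\sum^ma_k^2\delta_k^{-1/2}$, so that $w_m\to\infty$. We have

$$\sum\nolimits^ma_k(\#_k-\Lambda_k)=Z_m+\sum\nolimits^ma_k\int_{E_k}\Big(\frac{v_t}{\bar v_t}-1\Big)\frac{dt}{2(t-g_t)},\tag{16}$$

where $Z_m=\sum^ma_k\big(\#_k-\int_{E_k}\lambda_t\,dt\big)$. The compensated counts are orthogonal, because the $E_k$ are disjoint. Since $v/\bar v\le3$,

$$EZ_m^2=\sum\nolimits^ma_k^2\,E\int_{E_k}\lambda_t\,dt\le Cw_m.$$

So $Z_m/w_m\to0$ a.s. along some deterministic subsequence. Along that subsequence, with $0/0=0$, define the $\mathcal F_{t_2}$-measurable statistic

$$\Xi(\ell,r,t_1,t_2)=\limsup_m\frac{\sum^ma_k(\#_k-\Lambda_k)}{\sum^ma_k^2\Lambda_k}.$$

We claim that, almost surely on $\Omega_{t_1,t_2}$,

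$$|\Xi|\le\tfrac1{50}\quad\text{if }\ell>\hat L_{t_2},\qquad\qquad\theta_{\ell,r}\,\Xi\ge\tfrac1{10}\quad\text{if }\ell<\hat L_{t_1}.\tag{17}$$

By (15), on $\Omega_{t_1,t_2}$ the denominator is eventually at least a positive random multiple of $w_m$. Hence neither $Z_m$ nor any finite number of terms in (16) affects $\Xi$.

Suppose $\ell>\hat L_{t_2}$. By (13), $s_k>t_2$ for every $k\in\mathcal I(\ell,r)$, so the $k$th term of $v$ vanishes on $[0,t_2]$. By (14) and $\bar v\ge\frac12$, we get $|v_t/\bar v_t-1|\le a_k/50$ on $E_k$. This proves the first part of (17).

Suppose $\ell<\hat L_{t_1}$. By (13), $s_k<t_1$ for all large $k\in\mathcal I(\ell,r)$. The mean of $\sin(2\pi t/\delta_k)$ over an interval longer than $\delta_k$ has absolute value at most $1/\pi$. For such $k$ and for $t\in E_k$, (14) therefore gives

$$\theta_{\ell,r}\Big(\frac{v_t}{\bar v_t}-1\Big)\ge\frac23\Big(\frac12-\frac1\pi-\frac1{100}\Big)a_k\ge\frac{a_k}{10}.$$

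This proves the second part of (17).

### 5.4. Recovering the martingale

Almost surely, (17) holds for all the countably many choices of $(\ell,r,t_1,t_2)$. Fix $t$. If $0<\ell<\hat L_t$, continuity provides rationals $0<t_1<t_2\le t$ with $\ell<\hat L_{t_1}<\hat L_{t_2}$. Together with (17), this gives

$$\hat L_t=\sup\Big\{\ell\in\mathbb Q_{>0}:\ \text{for some rationals }0<t_1<t_2\le t,\ \ \Omega_{t_1,t_2}\text{ occurs and }|\Xi(\ell,0,t_1,t_2)|>\tfrac1{20}\Big\},$$

with $\sup\emptyset=0$. Hence $\hat L$ is $\mathbb F$-adapted.

On $\{\ell<\hat L_t\}$ we can now choose, in an $\mathcal F_t$-measurable way, rationals $t_1<t_2\le t$ with $\ell<\hat L_{t_1}<\hat L_{t_2}$. By (17), $\theta_{\ell,r}=\operatorname{sgn}\Xi(\ell,r,t_1,t_2)$ for every rational $r$. Thus $\Theta(\ell)\mathbf 1_{\ell<\hat L_t}$ is $\mathcal F_t$-measurable for every rational $\ell>0$. By continuity of $\Theta$, so is $M_t=\Theta(\hat L_t)$.

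Therefore $M$ is a nonconstant continuous $\mathbb F$-martingale. Integrals against $\mu-\nu$ are purely discontinuous, so (R) fails. ∎

## 6. The two extensions cannot be combined

The finiteness of $\Gamma$ in Theorem B cannot be replaced by the null-set condition of Theorem A, even when the volatility is constant in time.

Let $X=\theta B$, where $B_0=0$ and $\theta$ is uniform on $\{1,2\}$ and independent of $B$. Take $\Gamma=\{1\}\cup\{1+2^{-k}:k\ge0\}$. Let $S$ and $H_k$ be the hitting times of $1$ and $1+2^{-k}$. Then $H_k\downarrow S$. Given $\theta$, the variables $4^k(H_k-H_{k+1})$ are independent and identically distributed, with a law that determines $\theta$. So $\theta$ is $\mathcal F_S$-measurable.

However, $\theta$ is not measurable with respect to $\mathcal F_{S-}$, which is generated by $S$ and the null sets. The jump of $E[\theta\mid\mathcal F_t]$ at $S$ is therefore not $\mathcal F_{S-}$-measurable. Since $X_S=1$, the jump at $S$ of any integral $U*(\mu-\nu)$ is $\mathcal F_{S-}$-measurable. Hence (R) fails.
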